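\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{qu}[tm]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\pH}[1]{{}^{\mathfrak p}\mathcal H^{#1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Hard Lefschetz for proper maps]{The hard Lefschetz theorem for proper maps\\ and ample families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a relative hard Lefschetz theorem in which the ample line bundle is replaced by an ample family. It applies to every proper map with nonsingular domain. Its range of validity is controlled by the largest linear subspace of the closed cone of curves. We deduce that divisor classes generate the high degree intersection cohomology of a complete variety, together with inequalities for the multiplicities in the decomposition theorem.
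\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an irreducible, nonsingular and complete complex variety of dimension $n$. This introduction deals with the rational cohomology of such a variety. The body of the paper treats maps, singular varieties and coefficients in a pure Hodge module.

The groups $H^m(X)$ carry pure Hodge structures whether or not $X$ is projective. Likewise, the decomposition theorem holds for all proper maps \cite{BBD,Sa90}. The hard Lefschetz theorem, on the other hand, needs an ample class. When there is one, every class of degree $m>n$ is a multiple of it. A complete variety may have no nontrivial nef line bundle at all \cite{FP}, and we ask what remains of the theorem in that case.

Kleiman's criterion \cite{Kl} says that $X$ is projective if and only if the closed cone of curves $\overline{NE}(X)$ contains no line. Let
\[
\nu:=\dim\big(\overline{NE}(X)\cap-\overline{NE}(X)\big),\qquad e:=\max\{\nu-1,0\}.
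\]
We show that {\em the first dimension of this linear space costs nothing in the Lefschetz theorem, and each further dimension costs at most one degree}. More precisely (Theorem \ref{complete}), if $N^1(X)\subseteq H^2(X)$ is the span of the divisor classes, then
\begin{equation}\label{intro1}
H^m(X)=N^1(X)\cdot H^{m-2}(X)\qquad\text{for every } m>n+e.
\end{equation}
Dually, no nonzero class of degree less than $n-e$ is annihilated by all divisors. For $m\le n-e+1$, the Betti numbers satisfy
\begin{equation}\label{intro2}
b_{m-2}\le\Big(1+\frac{\nu}{j+1}\Big)\,b_m,\qquad j=\Big\lfloor\frac{n-e+1-m}{2}\Big\rfloor .
\end{equation}
When $\nu=0$ these are the classical statements.

The main result, from which they follow, is Theorem \ref{main}. It is a relative hard Lefschetz theorem for a map endowed with an ample family of line bundles. Proposition \ref{kleiman} produces a family whose size is bounded by $\nu$. In \S\ref{mult} we derive the analogue of (\ref{intro2}) for the multiplicity of each simple summand in the decomposition theorem of a proper map.

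The starting point is de Cataldo's paper \cite{dC}, a sequel to \cite{dCM10}. There, a quasi projective variety is replaced by Jouanolou's affine bundle over it, and the Lefschetz hyperplane theorem on the total space yields Hodge-theoretic information on the base. We replace $X$ by a torus bundle whose total space is quasi projective. Such bundles are standard in the theory of divisorial varieties \cite{Bo,Ha}. A torus bundle changes the cohomology, but its part of lowest weight is an explicit quotient of $H^*(X)$. The hard Lefschetz theorem on a compactification then gives a statement on $X$, with a loss of one degree for each dimension of the torus. The second ingredient, which recovers one degree, is that the noncompact directions of the torus force a certain subspace to be isotropic.

Here is the simplest instance of this mechanism. Suppose that $U\to X$ is a $\C^*$-bundle with Chern class $\lambda$, and that $\omega\in N^1(X)$ becomes ample on $U$. Consider the classes in $H^{n-1}(X)$ annihilated by $\lambda$ and by $\omega$, and view them as $(n+1)$-cycles. They lift to compact cycles on $U$. By the theory of weights, the lifts embed as a Hodge substructure in the primitive middle cohomology of a nonsingular projective compactification of $U$. The Hodge--Riemann relations make the intersection form nondegenerate on this substructure. However, multiplication by a large scalar moves any compact subset of $U$ off any other, so the form vanishes. Hence there are no such classes other than zero.

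The closest earlier results that I know are the following. For complete simplicial toric varieties, the inequalities $b_{m-2}\le b_m$, $m\le n$, are part of the $g$-theorem for spheres of Adiprasito \cite{Ad} and Papadakis--Petrotou \cite{PP}. Those proofs deform the cohomology ring by choosing generic linear parameters, an operation which is not available for a general variety. Earlier, Kalai \cite{Ka} and Stanley \cite{St} treated some nonpolytopal spheres by applying the hard Lefschetz theorem in one dimension higher. Bia\l ynicki-Birula and Sommese \cite{BS} studied complete, possibly nonprojective, quotients by $\C^*$ and their cohomology. For quasi projective varieties, the passage from the hard Lefschetz theorem on a compactification to pure cohomology is well known; see for example \cite[\S1.4]{HR}. The use of the Hodge--Riemann relations to obtain nondegeneracy on a Hodge substructure is central to \cite{dCM05}.

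The results stop short of what one may hope for. I do not prove the exact inequalities $b_{m-2}\le b_m$ for all complete varieties, and I do not know whether the loss $e$ is necessary when $\nu\ge2$; see Question \ref{question}.

\section{Notation and background results}

\subsection{Conventions}
All varieties are complex, separated and of finite type. Coefficients are rational. If $s$ is a section of a line bundle on an open subset of $X$, then $X_s$ denotes the locus where $s$ does not vanish. For a line bundle $M$, the complement of the zero section is written $M^\times$.

We use Saito's algebraic mixed Hodge modules \cite{Sa88,Sa90}. The functors $f_*,f_!,f^*,f^!$ are derived, $\D$ is Verdier duality, and $\pH{k}$ is the cohomology functor which lifts perverse cohomology. The functor from mixed Hodge modules to perverse sheaves is exact and faithful. By a {\em Hodge module of weight $w$} we mean a pure one. The basic example is the intersection complex $IC_X$ of an irreducible variety of dimension $n$, for which $w=n$ and $H^k(X,IC_X)=IH^{n+k}(X)$.

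The first Chern class of a line bundle on $X$ gives a map $K\to K(1)[2]$ for every complex $K$. For $f:X\to Y$ it induces maps $\pH{k}(f_*K)\to\pH{k+2}(f_*K)(1)$. These maps commute with one another and are compatible with duality up to sign. We omit the Tate twists, except in arguments involving weights.

\subsection{Weights and polarizations}
A complex $C$ has weights $\ge w$ if $\pH{k}(C)$ has weights $\ge w+k$ for every $k$. Similarly for $\le w$, and $C$ is pure if both conditions hold.

\begin{tm}[\bf Weights]\label{weights}
The functors $f_*$ and $f^!$ preserve weights $\ge w$, and $f_!$ and $f^*$ preserve weights $\le w$. Smooth pull-back, proper push-forward and intermediate extension preserve purity and weight. The functors $W_a$ are exact on mixed Hodge modules. A pure complex is the direct sum of its shifted cohomology objects. A Hodge module $K$ of weight $w$ is semisimple, as is its underlying perverse sheaf, and it admits a polarization $K\simeq(\D K)(-w)$.
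\end{tm}

\begin{proof}
See \cite[\S4.5]{Sa90} and \cite[\S5.2]{Sa88}. For the underlying perverse sheaf one also uses the semisimplicity of the monodromy of a polarizable variation of Hodge structure.
\end{proof}

\begin{tm}[\bf Relative hard Lefschetz and Hodge--Riemann]\label{saito}
Let $g:Z\to Y$ be projective, let $\eta$ be the class of a $g$-ample line bundle, and let $P$ be a polarized Hodge module on $Z$. Set $A^k:=\pH{k}(g_*P)$, and let $\sigma_k:A^k\simeq\D A^{-k}$ be induced by the polarization. For every $i\ge0$:
\begin{enumerate}
\item $\eta^i:A^{-i}\to A^i$ is an isomorphism;
\item up to sign, $\sigma_i\circ\eta^i$ induces a polarization of the primitive part
\[\Ker\{\eta^{i+1}:A^{-i}\to A^{i+2}\}.\]
\end{enumerate}
\end{tm}

\begin{proof}
This is \cite[Th\'eor\`eme 5.3.1]{Sa88}.
\end{proof}

\begin{rmk}\label{subpol}
If $B$ is a subobject of a polarized Hodge module, then the induced map $B\to\D B$ is an isomorphism. Indeed, the decomposition by strict supports is orthogonal. On a dense open subset of each support, the assertion is the familiar one for a subvariation of a polarized variation of Hodge structure.
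\end{rmk}

Finally, let $M$ be a line bundle on $X$ and let $q:M^\times\to X$ be the projection. For every complex $C$ on $X$ there is the Gysin triangle
\begin{equation}\label{gysin}
C(-1)[-2]\xrightarrow{\ \pm c_1(M)\ }C\longrightarrow q_*q^*C\xrightarrow{\ [1]\ }.
\end{equation}
It is the push-forward to $X$ of the triangle of cohomology with supports in the zero section of $M$.

\section{The hard Lefschetz theorem via torus bundles}

Ample systems are introduced in \S\ref{systems}. The three lemmas of \S\ref{prep} are combined in \S\ref{mainsec} to prove the main theorem.

\subsection{Ample systems}\label{systems}

Given line bundles $M_1,\dots,M_d$ and $b\in\Z^d$, set $M^b:=M_1^{b_1}\otimes\dots\otimes M_d^{b_d}$.

\begin{defi}\label{defsys}
Let $f:X\to Y$ be a map. Line bundles $(L;M_1,\dots,M_d)$ on $X$ form an {\em ample system of width $d$} for $f$ if $Y$ is covered by affine open sets $Y'$ with the following property: $f^{-1}(Y')$ is covered by affine open sets of the form $X_s$, where
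\[
s\in\Gamma\big(f^{-1}(Y'),\,L^a\otimes M^b\big),\qquad a>0,\quad b\in\Z^d .
\]
\end{defi}

\begin{ex}\label{exsys}
A system of width $0$ is an $f$-ample line bundle. An $f$-ample family $L_0,\dots,L_d$ in the usual sense gives the system $(L_0;L_1\otimes L_0^{-1},\dots,L_d\otimes L_0^{-1})$ of width $d$. An ample system restricts to one on each closed subvariety. Its width can be increased at will by adding trivial bundles.
\end{ex}

With an ample system we associate the $(\C^*)^d$-bundle
\begin{equation}\label{torsor}
\pi:U:=M_1^\times\times_X\dots\times_XM_d^\times\longrightarrow X,\qquad g:=f\circ\pi,
\end{equation}
and the classes $\omega:=c_1(L)$ and $\lambda_i:=c_1(M_i)$.

\begin{lm}\label{ample}
The line bundle $\pi^*L$ is $g$-ample.
\end{lm}

\begin{proof}
The bundles $\pi^*M_i$ are trivial. A section $s$ as in Definition \ref{defsys} therefore pulls back to a section of $\pi^*L^a$. Its nonvanishing locus $\pi^{-1}(X_s)$ is affine, because $\pi$ is an affine map. These loci cover $g^{-1}(Y')$, and we conclude by \cite[4.5.2]{EGA}.
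\end{proof}

\subsection{Preparatory results}\label{prep}

\subsubsection{The lowest weight part of a torus bundle}
Let $h:V\to Y$ be a map and let $C$ be a pure complex of weight $w$ on $V$. By Theorem \ref{weights},
\[
\mathcal H^k(h,C):=W_{w+k}\,\pH{k}(h_*C)
\]
is pure of weight $w+k$. If $h$ is proper, then it is the whole of $\pH{k}(h_*C)$. First Chern classes act on $\bigoplus_k\mathcal H^k(h,C)$ with degree two.

\begin{lm}\label{lowest}
Let $K$ be a Hodge module on $X$. In the situation of {\rm(\ref{torsor})}, pull-back induces isomorphisms, compatible with $\omega$,
\[
\mathcal H^k(f,K)\Big/\sum_{i=1}^d\lambda_i\,\mathcal H^{k-2}(f,K)\ \simeq\ \mathcal H^k(g,\pi^*K).
\]
\end{lm}

\begin{proof}
Let $h$ and $C$ be as above, let $M$ be a line bundle on $V$, and let $q:M^\times\to V$. The triangle (\ref{gysin}) gives the exact sequence
\[
\pH{k-2}(h_*C)(-1)\to\pH{k}(h_*C)\to\pH{k}(h_*q_*q^*C)\to\pH{k-1}(h_*C)(-1).
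\]
The last term has weights $\ge w+k+1$. Applying the exact functor $W_{w+k}$, we get
\[
\mathcal H^k(h\circ q,q^*C)=\mathcal H^k(h,C)\big/c_1(M)\,\mathcal H^{k-2}(h,C).
\]
The complex $q^*C$ is again pure of weight $w$. The map $\pi$ is a tower of $d$ maps such as $q$, so the lemma follows by iteration.
\end{proof}

\subsubsection{Pushing compact supports to infinity}

\begin{lm}\label{flow}
Assume that $d\ge1$. For every constructible complex $K$ on $X$, the natural map $g_!\pi^*K\to g_*\pi^*K$ is zero.
\end{lm}

\begin{proof}
The map factors through $f_!(\pi_!\pi^*K\to\pi_*\pi^*K)$, so it is enough to treat $\pi$. Choose continuous Hermitian metrics on the $M_i$, and let $\pi_c:U_c\to X$ be the fiber product of the unit circle bundles. Polar coordinates give a homeomorphism $U\simeq U_c\times\R^d$, under which $\pi=\pi_c\circ r$, where $r$ is the first projection.

Let $F:=\pi_c^*K$. By the K\"unneth formula, the map $r_!r^*F\to r_*r^*F$ is the tensor product of the identity of $F$ with the map
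\[
\Q[-d]\simeq R\Gamma_c(\R^d,\Q)\longrightarrow R\Gamma(\R^d,\Q)\simeq\Q
\]
of the derived category of vector spaces. The latter is zero, since $d\ge1$. It remains to apply $\pi_{c!}=\pi_{c*}$.
\end{proof}

\subsubsection{Quotients by coisotropic submodules}
We use the notation of Theorem \ref{saito}. For a subobject $R\subseteq A^{-k}$, let
\[
R^\perp:=\sigma_k^{-1}\big(\D(A^{-k}/R)\big)\subseteq A^k .
\]
On every graded quotient of $\bigoplus_kA^k$ on which $\eta$ acts, $\eta^j$ maps degree $-j$ onto degree $j$. The next lemma shows that the center of symmetry can be moved one step to the left when the kernel is coisotropic.

\begin{lm}\label{coiso}
Let $R^k\subseteq A^k$ be subobjects such that $\eta R^k\subseteq R^{k+2}$ and $(R^{-k})^\perp\subseteq R^k$ for every $k$. Then, for every $j\ge0$, the map
\[
\eta^j:A^{-1-j}/R^{-1-j}\longrightarrow A^{-1+j}/R^{-1+j}
\]
is epic.
\end{lm}

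\begin{proof}
We may assume that $j\ge1$. Set $I^k:=(R^{-k})^\perp$. Then $\eta I^k\subseteq I^{k+2}$ and, up to sign, the dual of the map in the statement is $\eta^j:I^{1-j}\to I^{1+j}$. Let $B$ be the kernel of this dual map. We must show that $B=0$.

Since $B\subseteq A^{-(j-1)}$ is annihilated by $\eta^j$, it is a subobject of the primitive part. By Theorem \ref{saito} and Remark \ref{subpol}, the map $B\to\D B$ induced by $\sigma_{j-1}\circ\eta^{j-1}$ is an isomorphism. On the other hand,
\[
B\subseteq I^{1-j}\subseteq R^{1-j},\qquad\eta^{j-1}B\subseteq I^{j-1}=(R^{1-j})^\perp .
\]
Hence the same map is zero, and $B=0$.
\end{proof}

\subsection{The relative hard Lefschetz theorem for ample systems}\label{mainsec}

\begin{tm}\label{main}
Let $f:X\to Y$ be a map with an ample system $(L;M_1,\dots,M_d)$, and let $e:=\max\{d-1,0\}$. Let $K$ be a Hodge module on $X$. Set
\[
\mathcal H^k:=\mathcal H^k(f,K),\qquad Q^k:=\mathcal H^k\Big/\sum_{i=1}^d\lambda_i\mathcal H^{k-2}.
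\]
\begin{enumerate}
\item For every $j\ge0$, the map $\omega^j:Q^{e-j}\to Q^{e+j}$ is epic.
\item Assume that $f$ is proper, so that $\mathcal H^k=\pH{k}(f_*K)$. Let $S^k\subseteq\mathcal H^k$ be the common kernel of $\lambda_1,\dots,\lambda_d$. For every $j\ge0$, the map $\omega^j:S^{-e-j}\to S^{-e+j}$ is monic.
\end{enumerate}
\end{tm}

\begin{proof}
If $f$ is proper, then a polarization of $K$ identifies $\D\mathcal H^k$ with $\mathcal H^{-k}$, and $\D Q^k$ with $S^{-k}$. Thus (2) is dual to (1), and we prove (1).

The assertion is local on $Y$, so we assume that $Y$ is affine. By Lemma \ref{ample}, some power $\pi^*L^a$, $a>0$, defines an immersion of $U$ in $\mathbb P^N\times Y$. Let $Z$ be the closure of the image, and let $\bar g:Z\to Y$ be the projection. Denote by $u:U\to Z$ the open embedding and by $v$ the complementary closed embedding. The class $\eta$ of $\mathcal O(1)$ is $\bar g$-ample and restricts to $a\,\pi^*\omega$ on $U$.

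Let $w$ be the weight of $K$. Then $P_U:=\pi^*K[d]$ and $P:=u_{!*}P_U$ are Hodge modules of weight $w+d$. Choose a polarization of $P$ and set $A^k:=\pH{k}(\bar g_*P)$. The adjunction maps $u_!P_U\to P\to u_*P_U$ induce
\[
\pH{k}(g_!P_U)\xrightarrow{\ \iota^k\ }A^k\xrightarrow{\ r^k\ }\pH{k}(g_*P_U).
\]
Set $R^k:=\Ker r^k$. Clearly $\eta R^k\subseteq R^{k+2}$.

We first identify $A^k/R^k$. The object $A^k$ is pure of weight $w+d+k$. The cokernel of $r^k$ embeds in $\pH{k+1}(\bar g_*v_*v^!P)$, whose weights are $\ge w+d+k+1$. It follows that the image of $r^k$ is $W_{w+d+k}\,\pH{k}(g_*P_U)$. By Lemma \ref{lowest},
\begin{equation}\label{ident}
A^k/R^k\simeq\mathcal H^{k+d}(g,\pi^*K)\simeq Q^{k+d},
\end{equation}
and $\eta$ corresponds to $a\omega$.

If $d=0$, then the assertion follows from (\ref{ident}) and Theorem \ref{saito}(1).

Let $d\ge1$. Duality exchanges the two adjunction maps, so the polarization identifies $\D(r^{-k})$ with $\iota^k$. The image of $\iota^k$ is therefore $(R^{-k})^\perp$. By Lemma \ref{flow}, the map of perverse sheaves underlying $r^k\circ\iota^k$ is zero. Hence $r^k\circ\iota^k=0$, which means that $(R^{-k})^\perp\subseteq R^k$. Lemma \ref{coiso} now applies. In view of (\ref{ident}), it says that $\omega^j:Q^{d-1-j}\to Q^{d-1+j}$ is epic.
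\end{proof}

\begin{cor}[\bf Generation by divisor classes]\label{gen}
In the situation of Theorem {\rm\ref{main}},
\[
\mathcal H^k=\omega\,\mathcal H^{k-2}+\sum_{i=1}^d\lambda_i\,\mathcal H^{k-2}\qquad\text{for every }k>e.
\]
If $f$ is proper and $k<-e$, then the common kernel of $\omega,\lambda_1,\dots,\lambda_d$ in $\mathcal H^k$ is zero.
\end{cor}

\begin{proof}
Take $j=|k|-e\ge1$ in Theorem \ref{main}.
\end{proof}

\begin{rmk}
For $f$ proper and $d=0$, Theorem \ref{main} is the relative hard Lefschetz theorem. For $d=1$ the value $e=0$ cannot be lowered. To see this, let $X$ be nonsingular and projective, let $L=\mathcal O_X$ and let $M_1$ be ample. Then $\omega=0$ and $Q^0$ is the primitive middle cohomology of $X$, which is nonzero in general.
\end{rmk}

\section{Applications}

We begin by bounding the width in numerical terms. We then turn to the decomposition theorem, to compositions of maps, and to complete varieties.

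\subsection{Ample systems and the cone of curves}

Let $f:X\to Y$ be proper. Let $N^1(X/Y)_\R$ be the finite dimensional real vector space spanned by the line bundles on $X$, modulo numerical equivalence on the curves contracted by $f$. The closed cone $\overline{NE}(X/Y)$ spanned by these curves is dual to the relative nef cone. We set
\[
\nu(f):=\dim\big(\overline{NE}(X/Y)\cap-\overline{NE}(X/Y)\big).
\]
Equivalently, $\nu(f)$ is the codimension of the linear span of the nef cone. If $Y$ is a point, we write $\nu(X)$, and we denote by $\rho(X)$ the Picard number.

The case $\nu(f)=0$ of the following proposition is Kleiman's criterion.

\begin{pr}\label{kleiman}
Let $f:X\to Y$ be proper, with $X$ irreducible, normal and $\Q$-factorial. Then $f$ has an ample system of width $\nu(f)$. If $Y$ is a point and $\dim X>0$, then there is also one of width $\rho(X)-1$.
\end{pr}

\begin{proof}
Fix a finite affine open cover of $Y$. For each member $Y'$, cover $X':=f^{-1}(Y')$ by finitely many nonempty affine open sets. Let $\{O_i\}$ be the resulting finite collection. The complement of $O_i$ in $X$ is empty or of pure codimension one. Since $X$ is $\Q$-factorial, $O_i=X_{s_i}$ for a section $s_i$ of a line bundle $L_i$ on $X$.

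\smallskip
CLAIM. {\em Let $O_i$ belong to the cover of $X'$. The class $[L_i]$ has an open neighborhood $\mathcal U_i\subseteq N^1(X/Y)_\R$, stable under the addition of nef classes, with the following property. If a line bundle $L'$ has class $a\xi$, with $a$ a positive integer and $\xi\in\mathcal U_i$, then $O_i$ is covered by affine open sets $X_t$, where $t$ is a section over $X'$ of a positive power of $L'$.}

\smallskip
By Chow's lemma, in the form \cite[Corollary 2.6]{Co}, there is a proper birational map $p:Z\to X'$ which is an isomorphism over $O_i$, with $Z$ integral and projective over $Y'$. We view $O_i$ as an open subset of $Z$. Let $A$ be ample on $Z$. The coherent sheaf $R^0p_*A^{-1}$ is generated on $O_i$ by finitely many sections. They extend to $X'$ after multiplication by a power $s_i^m$, $m>0$. Thus
\[
E:=p^*L_i^m\otimes A^{-1}
\]
has no base point in $O_i$. Define
\[
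\mathcal U_i:=\big\{\xi\ :\ [A]+m\,p^*(\xi-[L_i])\text{ is ample over }Y'\big\}.
\]
This set contains $[L_i]$. It is open and stable under the addition of nef classes, by Kleiman's theorem for the projective map $Z\to Y'$ \cite[IV, \S4]{Kl}.

Let $L'$ be as in the Claim. The line bundle $B:=A^a\otimes p^*(L'\otimes L_i^{-a})^m$ is ample, and $p^*(L')^m=B\otimes E^a$. Let $x\in O_i$. Some power $B^c$ has a section which vanishes on $Z\setminus O_i$ but not at $x$. Multiply it by a section of $E^{ac}$ which does not vanish at $x$. Since $X'$ is normal, the product descends to a section $t$ of $(L')^{mc}$ over $X'$, and $x\in X_t\subseteq O_i$. As the nonvanishing locus of a section of a line bundle on the affine variety $O_i$, the set $X_t$ is affine. This proves the Claim.

\smallskip
Let $V$ be the span of the nef cone, and let $\theta$ be in the relative interior of that cone. Choose line bundles $M_1,\dots,M_{\nu(f)}$ whose classes form a basis of a complement $V'$ of $V$. Write $[L_i]=v_i+v'_i$, with $v_i\in V$ and $v_i'\in V'$. For a sufficiently large real number $\tau$, all the classes $\tau\theta-v_i$ are nef. Hence $\tau\theta+v'_i\in\mathcal U_i$ for every $i$. By openness, there are a rational class $\ell$ close to $\tau\theta$, and rational classes $v''_i\in V'$ close to $v'_i$, such that $\ell+v''_i\in\mathcal U_i$ for every $i$. Let $L$ be a line bundle whose class is a positive integer multiple of $\ell$. A positive integer multiple of $\ell+v''_i$ is then the class of some $L^a\otimes M^b$ with $a>0$. By the Claim, $(L;M_1,\dots,M_{\nu(f)})$ is an ample system.

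Finally, let $Y$ be a point and $\dim X>0$. Choose a complete irreducible curve $\Gamma$ which meets $\bigcap_iO_i$. It is contained in no $O_i$, so $L_i\cdot\Gamma>0$ for every $i$. Let $L:=L_1$, and let the classes of $M_1,\dots,M_{\rho(X)-1}$ form a basis of $\Gamma^\perp$. A positive integer multiple of each $[L_i]$ is the class of some $L^a\otimes M^b$ with $a>0$, and the Claim applies again.
\end{proof}

\subsection{Multiplicities in the decomposition theorem}\label{mult}

Let $f:X\to Y$ be proper and let $K$ be a Hodge module on $X$, for example $K=IC_X$. By Theorem \ref{weights},
\[
f_*K\simeq\bigoplus_k\mathcal H^k[-k],\qquad\mathcal H^k=\pH{k}(f_*K),
\]
and each $\mathcal H^k$ is semisimple. Let $\mathcal S$ be either a simple perverse sheaf on $Y$, or a simple Hodge module on $Y$ taken up to Tate twists. Denote by $m_k$ its multiplicity in $\mathcal H^k$. Polarizations of $K$ and of $\mathcal H^k$ give $\mathcal H^{-k}\simeq\D\mathcal H^k\simeq\mathcal H^k$, so
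\begin{equation}\label{symm}
m_{-k}=m_k .
\end{equation}
For projective $f$ we also have $m_{k+2}\le m_k$ for $k\ge0$. The following theorem is a substitute for proper maps. By Proposition \ref{kleiman}, it applies with $d=\nu(f)$ whenever $X$ is irreducible and nonsingular.

\begin{tm}\label{multthm}
Assume that the proper map $f$ has an ample system of width $d$, and let $e:=\max\{d-1,0\}$. Let $k\ge e-1$ and $j:=\lfloor(k-e+1)/2\rfloor$. Then:
\begin{enumerate}
\item $m_{k+2}\le\big(1+\frac{d}{j+1}\big)\,m_k$;
\item if $m_k\le j$, then $m_{k+2}\le m_k$.
\end{enumerate}
In particular, if $d\le2$ and $\mathcal S$ occurs in degree $i\ge0$, then it occurs in each of the degrees $-i,-i+2,\dots,i$.
\end{tm}

\begin{proof}
Let $k_0:=k-2j$, so that $k_0\in\{e-1,e\}$. Set
\[
V_l:=\Hom(\mathcal S,\mathcal H^{k_0+2l}),\qquad l\ge0,
\]
with the appropriate Tate twist of $\mathcal S$ in the Hodge-theoretic case. Then $\dim_\Q V_l=m_{k_0+2l}\dim_\Q\End(\mathcal S)$. The classes $\omega,\lambda_1,\dots,\lambda_d$ make $V:=\bigoplus_lV_l$ a graded module over the polynomial ring $T:=\Q[x_0,\dots,x_d]$. By semisimplicity and Corollary \ref{gen}, $V$ is generated by $V_0$.

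Present $V$ as a quotient of a free module generated in degree zero, and pass to the initial submodule for a monomial order. This shows that $V$ has the Hilbert function of a finite direct sum of rings $T/J$, where the $J$ are monomial ideals. It is enough to prove the inequalities for the Hilbert function $h$ of each summand.

Consider the pairs $(\mu,x_i)$ such that $\mu$ is a monomial of degree $j$ and $x_i\mu\notin J$. Give such a pair the weight equal to the exponent of $x_i$ in $x_i\mu$. Grouping the pairs according to $x_i\mu$, we find that the total weight is $(j+1)\,h(j+1)$. Grouping them according to $\mu$, which is not in $J$, we find that it is at most $(j+d+1)\,h(j)$. This proves (1).

Under the hypothesis of (2) we argue in the same way, after extending scalars to $\C$ and passing to a Morita equivalent module, so that $\dim V_l=m_{k_0+2l}$. Explicitly, $\End(\mathcal S)\otimes\C$ is a product of matrix algebras, all of the same size $n_0$, and a primitive idempotent cuts out of $V\otimes\C$ a module of dimensions $n_0\,m_{k_0+2l}$. To remove the factor $n_0$, it suffices instead to take the initial submodule over the division ring $\End(\mathcal S)$, in which the variables $x_i$ are central and leading coefficients are invertible. The function $l\mapsto m_{k_0+2l}$ is then itself a sum of Hilbert functions $h$ of monomial quotients of $T$. Each of them satisfies $h(j)\le j$, hence $h(j+1)\le h(j)$ by Macaulay's theorem \cite[Theorem 4.2.10]{BH}. This proves (2).

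If $d\le2$, then $e\le1$, and (1) shows that $m_{k+2}\ne0$ implies $m_k\ne0$ for every $k\ge0$. The last assertion now follows from (\ref{symm}).
\end{proof}

\subsection{Compositions and the perverse filtration}

Say that a proper map $f:X\to Y$ has {\em Lefschetz defect at most $e$} if, for every Hodge module $K$ on $X$ and every $k>e$, the object $\pH{k}(f_*K)$ is the sum of the images of $\pH{k-2}(f_*K)$ under first Chern classes of line bundles on $X$. By Corollary \ref{gen}, an ample system of width $d$ gives defect at most $\max\{d-1,0\}$. The perverse filtration allows us to collect the gain of one degree at each step of a tower.

\begin{pr}\label{comp}
Let $f:X\to Y$ and $h:Y\to Y_1$ be proper maps of Lefschetz defect at most $e$ and $e_1$, respectively. Then $h\circ f$ has Lefschetz defect at most $e+e_1$. In particular, a composition of any number of proper maps with ample systems of width at most one has Lefschetz defect at most zero.
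\end{pr}

\begin{proof}
The perverse truncations of $f_*K$ induce a finite increasing filtration $F$ on $G^k:=\pH{k}(h_*f_*K)$. Since $f_*K$ is the sum of its shifted cohomology objects,
\[
Gr^F_bG^k=\pH{k-b}\big(h_*\,\pH{b}(f_*K)\big).
\]
The class of a line bundle on $X$ maps $F_bG^k$ to $F_{b+2}G^{k+2}$, and acts on the graded objects through its action on $\pH{b}(f_*K)$. The class of a line bundle pulled back from $Y$ maps $F_bG^k$ to $F_bG^{k+2}$, and acts on the graded objects in the evident way.

Let $k>e+e_1$, and let $G'\subseteq G^k$ be the sum of the images of $G^{k-2}$ under all first Chern classes. For each $b$, either $b>e$ or $k-b>e_1$. In the first case, finitely many classes on $X$ give an epimorphism from a sum of copies of $\pH{b-2}(f_*K)$ to $\pH{b}(f_*K)$. It splits by semisimplicity, so it stays epic after applying $\pH{k-b}\circ h_*$. In the second case, we apply the hypothesis on $h$ to the Hodge module $\pH{b}(f_*K)$. In both cases $G'\cap F_bG^k$ maps onto $Gr^F_bG^k$. Hence $G'=G^k$.
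\end{proof}

\subsection{The intersection cohomology of complete varieties}

We denote by $N^1(X)$ the span in $H^2(X)$ of the first Chern classes of line bundles.

\begin{tm}\label{complete}
Let $X$ be an irreducible complete variety of dimension $n>0$ with an ample system of width $d$. If $X$ is normal and $\Q$-factorial, for example nonsingular, then we may take any
\[
d\ge\min\{\nu(X),\rho(X)-1\}.
\]
Let $e:=\max\{d-1,0\}$ and $b_m:=\dim IH^m(X)$.
\begin{enumerate}
\item If $m>n+e$, then $IH^m(X)=N^1(X)\cdot IH^{m-2}(X)$.
\item If $m<n-e$, then no nonzero class in $IH^m(X)$ is annihilated by $N^1(X)$.
\item If $m\le n-e+1$ and $j:=\lfloor(n-e+1-m)/2\rfloor$, then
\[
b_{m-2}\le\Big(1+\frac d{j+1}\Big)\,b_m .
\]
If moreover $b_m\le j$, then $b_{m-2}\le b_m$. The same holds for the multiplicities of each simple Hodge structure, taken up to Tate twists.
\item If $0\le i\le n$ and $|n-2i|\ge d-2$, then $IH^{2i}(X)$ contains a nonzero Hodge class.
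\end{enumerate}
\end{tm}

\begin{proof}
The bound on $d$ is given by Proposition \ref{kleiman} and Example \ref{exsys}. Take $Y$ to be a point and $K=IC_X$, so that $\mathcal H^k=IH^{n+k}(X)$. Parts (1) and (2) are Corollary \ref{gen}. Part (3) is Theorem \ref{multthm} with $k=n-m$, combined with (\ref{symm}).

For (4), let $\mathcal S$ be the trivial Hodge structure. It occurs in $IH^0(X)$, so $m_n=m_{-n}\ne0$. By Theorem \ref{multthm}(1) and descending induction, $m_k\neq0$ for every $k\equiv n$ modulo $2$ with $e-1\le k\le n$. We conclude by (\ref{symm}).
\end{proof}

Since $\rho(X)\le b_2(X)$, we obtain a condition on the cohomology ring alone.

\begin{cor}
Let $X$ be an irreducible nonsingular complete variety of dimension $n$. Then $H^m(X)=H^2(X)\cdot H^{m-2}(X)$ for every $m>n+\max\{b_2(X)-2,0\}$.
\end{cor}

Proposition \ref{comp} shows that taking products of varieties of width one cannot produce a positive Lefschetz defect. I know no other construction which does.

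\begin{qu}\label{question}
Does every proper map which admits an ample system have Lefschetz defect at most zero? Do the inequalities $m_{k+2}\le m_k$, $k\ge0$, hold for all such maps?
\end{qu}

\end{document}
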